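# Four-manifolds with a horizontal decomposition of genus one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lisca and Parma classified the closed 4-manifolds of Euler characteristic at most 3 that have a horizontal handle decomposition of genus one. We remove the bound on the Euler characteristic, and we show how to read the diffeomorphism type from the attaching curves. We also extend their description of the decompositions of $\mathbb{CP}^2$ to all connected sums of copies of $\mathbb{CP}^2$, and we prove a finiteness theorem for manifolds with lens space boundary. The main tool is a cancellation argument in the tree dual to the Farey tessellation.

## 1. Introduction

Manifolds are smooth, connected and oriented, and diffeomorphisms preserve orientation. We write $mX$ for the connected sum of $m$ copies of $X$.

Consider a handle decomposition of a closed 4-manifold with one 0-handle, one 4-handle and $h_i$ handles of index $i$. Following Lisca and Parma [LP1], it is *horizontal of genus $g$*, or of *type* $(g,h_1,h_2,h_3)$, if:

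- the 2-handles are attached along essential simple closed curves on distinct parallel copies of a genus-$g$ Heegaard surface in the boundary of the 1-handlebody;
- each framing differs from the surface framing by $\pm1$.

Every closed 4-manifold has a horizontal decomposition of some genus [LP1]. The same definition, without the 4-handle, applies to compact manifolds with connected boundary.

A genus-one decomposition is recorded by a *factorization*
$$F=(\tau_{\gamma_n}^{\delta_n},\dots,\tau_{\gamma_1}^{\delta_1}),\qquad \delta_i=\pm1,\qquad \tau_\gamma(v)=v+(\gamma\cdot v)\gamma .$$
Here $\gamma_i$ is the $i$-th attaching curve from the bottom, and its framing is the surface framing minus $\delta_i$. Let $\lambda$ be the meridian of the upper Heegaard solid torus, and choose $\mu$ with $\mu\cdot\lambda=1$. For type $(1,1,n,1)$ the Euler characteristic is $n$, and the product of the factors is $\pm\tau_\lambda^k$ for some $k\in\mathbb Z$.

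### Previous results

Lisca and Parma ([LP1, Theorem 1.7], [LP2, Theorem 1.1]) classified the closed 4-manifolds with a genus-one horizontal decomposition and $\chi\le3$. They also found all $(1,1,3,1)$-decompositions of $\mathbb{CP}^2$ and the resulting embeddings of the rational balls $B_{p,q}$ [LP2, Theorem 1.2 and Table 1]. Their proofs solve Markov-type equations attached to products of at most three twists. Golla and Owens [GO] later found more embeddings in $\mathbb{CP}^2$, using a variant in which one attaching curve is a cable.

For larger $\chi$, the only case known to me is the one where all $\delta_i$ are equal. Positive factorizations of $\pm\tau_\lambda^k$ were analysed by Baykur–Kamada [BK] and Hayano [Ha]. The corresponding manifolds are the total spaces of boundary Lefschetz fibrations over the disc. Behrens, Cavalcanti and Klaasse [BCK] showed that these are $(S^1\times S^3)\#b\overline{\mathbb{CP}}{}^2$, $a\mathbb{CP}^2\#b\overline{\mathbb{CP}}{}^2$ and $r(S^2\times S^2)$. Factorizations of the identity with mixed signs were studied by Matsumoto [Ma] and Zhang [Zh].

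### New results

For $p\ge1$, do surgery on $S^1\times S^3$ along a circle of winding number $p$. If $p$ is odd, the two framings give the same manifold. If $p$ is even, exactly one framing gives a non-spin manifold (Lemma 4.1). In either case call this manifold $D_p$. Thus $D_1=S^4$ and $\pi_1D_p=\mathbb Z/p$. We will see that $D_p$ is the double of $B_{p,q}$ for every $q$ coprime to $p$.

**Theorem A.** *A closed 4-manifold has a horizontal decomposition of genus one if and only if it is diffeomorphic to one of*
$$(S^1\times S^3)\,\#\,a\mathbb{CP}^2\,\#\,b\overline{\mathbb{CP}}{}^2,\qquad D_p\,\#\,a\mathbb{CP}^2\,\#\,b\overline{\mathbb{CP}}{}^2,\qquad D_p\,\#\,r(S^2\times S^2),$$
*where $p\ge1$ and $a,b,r\ge0$.*

Among manifolds with such a decomposition, the fundamental group and the intersection form therefore determine the diffeomorphism type. In particular, any exotic copy of a manifold in the list needs genus at least two. So do the K3 surface and $(S^1\times S^3)\#(S^2\times S^2)$.

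Every genus-one decomposition of a closed manifold can be stabilized to type $(1,1,n,1)$ (Lemma 2.2). The manifold is then identified as follows.

**Theorem B.** *Let $X$ have a $(1,1,n,1)$-decomposition with curves $\gamma_i=p_i\mu+q_i\lambda$, signs $\delta_i$ and product $\pm\tau_\lambda^k$. Put $p=\gcd(p_1,\dots,p_n)$. The signature of $X$ is*
$$\sigma=-\tfrac13\Big(k+2\sum_i\delta_i\Big),$$
*and the following hold.*

1. *If $p=0$, then $X\cong(S^1\times S^3)\#a\mathbb{CP}^2\#b\overline{\mathbb{CP}}{}^2$ with $a+b=n$ and $a-b=\sigma$.*
2. *If $p\ge1$, all $p_i/p$ are odd, and all $q_i$ have the same parity, then $X\cong D_p\#\frac{n-2}2(S^2\times S^2)$.*
3. *Otherwise $X\cong D_p\#a\mathbb{CP}^2\#b\overline{\mathbb{CP}}{}^2$ with $a+b=n-2$ and $a-b=\sigma$.*

For $m\mathbb{CP}^2$ we can list the decompositions themselves. A *slope* is a primitive class in $H_1(T^2)$ up to sign. A triple $(u,v,w)$ of distinct slopes is *positive* if $(u\cdot v)(v\cdot w)(w\cdot u)<0$. This is one of the two cyclic orders on the circle of slopes.

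A *positive Farey polygon* $P$ is a sequence of $s\ge2$ distinct slopes $v_0=\lambda,v_1,\dots,v_{s-1}$ in positive cyclic order, such that cyclically consecutive slopes have intersection number $\pm1$. For $s\ge3$, the Farey tessellation triangulates $P$. Choose the signs of the vectors $v_1,\dots,v_{s-1}$ and $v_s=\pm\lambda$ so that $v_{i-1}\cdot v_i=-1$, and put
$$F_P=(\tau_{v_s-v_{s-1}},\dots,\tau_{v_1-v_0}).$$
Call two factorizations *equivalent* if they differ by Hurwitz moves and simultaneous conjugation by a power of $\tau_\lambda$.

**Theorem C.** *Let $m\ge0$. A factorization of length $m+2$ defines a $(1,1,m+2,1)$-decomposition of $m\mathbb{CP}^2$ if and only if it is equivalent to $(\tau_\lambda^{-1},\dots,\tau_\lambda^{-1},F_0)$, where $F_0$ is*
$$(\tau_{\mu-\lambda}^{-1},\tau_{\mu+\lambda}^{-1}),\qquad(\tau_\mu,\tau_\mu^{-1}),\qquad\text{or }F_P\text{ for a positive Farey polygon with }2\le s\le m+2 .$$
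*There are finitely many equivalence classes for every $m$, and exactly $m+3$ for $m\le3$.*

For $m=1$ these are the four classes of [LP2, Table 1]. For $m\ge4$ I do not determine which polygons with the same number of vertices give equivalent factorizations. The proof of [LP2, Lemma 4.1] associates to any factorization a disjoint embedding of the manifolds $\delta_iB_{p_i,q_i}$. Theorem C thus describes all embeddings in $m\mathbb{CP}^2$ that arise in this way.

Call a manifold *standard* if it is a connected sum, possibly empty, of copies of $\mathbb{CP}^2$, $\overline{\mathbb{CP}}{}^2$ and $S^2\times S^2$.

**Theorem D.** *For each $N\ge2$ there is a finite set $\mathcal M_N$ of compact 4-manifolds with the following property. If $Z$ has a genus-one horizontal decomposition and $\partial Z$ is a lens space with fundamental group of order $N$, then $Z\cong M\#W$ with $M\in\mathcal M_N$ and $W$ standard. In particular, there are only finitely many such $Z$ with given $N$ and $b_2$.*

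### Method

The main new ingredient is Proposition 3.2. Its proof is in the spirit of Nielsen reduction and of Livné's argument in [Mo]. The move (S) below is a smooth, achiral form of Symington's nodal trade [Sy]. The removal of "ears" is the classical argument of Orlik and Raymond for torus actions [OR]. Cases of the moves (B) and (C) appear in [BCK] and [LP2].

## 2. Factorizations and moves

We use the same letter for a slope and for a vector representing it. Equalities between curves are equalities of slopes, except in explicit vector computations.

Let $V_\alpha$ be the solid torus with meridian $\alpha$. A factorization $F=(g_n,\dots,g_1)$, with $g_i=\tau_{\gamma_i}^{\delta_i}$, defines a framed link $\bigcup\gamma_i\times\{t_i\}$, with $t_1<\dots<t_n$, in
$$V_\alpha\cup (T^2\times[0,1])\cup V_\lambda .$$
We use the sign conventions of [LP1] and two facts from that paper.

- Surgery on the first $i$ components turns the solid torus lying below a level just above $t_i$ into a solid torus with meridian $g_i\cdots g_1(\alpha)$ [LP1, §3].
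- The *Hurwitz moves* $(g,h)\mapsto(ghg^{-1},g)$ and $(g,h)\mapsto(h,h^{-1}gh)$ on adjacent factors are realized by handle slides [LP1, Proposition 4.6].

Now take $\alpha=\lambda$, so that the 3-manifold is $S^1\times S^2$. Let $Z(F)$ be $S^1\times D^3$ with the corresponding 2-handles attached. The *path* of $F$ is
$$\lambda_0=\lambda,\qquad \lambda_i=g_i\lambda_{i-1}.$$
Call $F$ *closed* if $\lambda_n=\lambda$. In that case put $X(F)=Z(F)\cup S^1\times D^3$.

These manifolds do not depend on the gluings, since every diffeomorphism of $S^1\times S^2$ extends over $S^1\times D^3$ [LaP]. They are unchanged when $F$ is conjugated by $\tau_\lambda$, since $\tau_\lambda$ extends over both solid tori.

The *weight* of the $i$-th step is $|\gamma_i\cdot\lambda_{i-1}|=|\gamma_i\cdot\lambda_i|$. For the vectors $\lambda_{i-1}$ and $g_i\lambda_{i-1}$ we have
$$\lambda_{i-1}\cdot g_i\lambda_{i-1}=-\delta_i(\gamma_i\cdot\lambda_{i-1})^2. \tag{1}$$

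**Lemma 2.1.** *Let $v\cdot w=-1$. There are exactly two steps of weight one from the slope $v$ to the slope $w$, namely $g_+=\tau_{w-v}$ and $g_-=\tau_{w+v}^{-1}$. They satisfy*
$$g_-=-g_+\tau_v^4. \tag{2}$$
*For a step of weight one, the triple $(\lambda_{i-1},\lambda_i,\gamma_i)$ is positive if and only if $\delta_i=-1$.*

*Proof.* If $g=\tau_\gamma^\delta$ has weight one and $gv=\pm w$, then $\gamma=\pm(gv-v)$, and (1) determines $\delta$. Direct computation gives
$$g_+v=w,\quad g_+w=2w-v,\quad g_-v=-w,\quad g_-w=2w+v,\quad \tau_v^4w=w-4v,$$
which proves (2). The triple product in the definition of positivity is $-1$ for $(v,w,w+v)$ and $+1$ for $(v,w,w-v)$. ∎

**Lemma 2.2.** *A closed 4-manifold with a genus-one horizontal decomposition is $X(F)$ for some closed $F$. A manifold $Z$ as in Theorem D is $Z(F)$ for some $F$ with $|\lambda\cdot\lambda_n|=N$.*

*Proof.* The 3-manifolds below and above the 2-handles have genus-one Heegaard splittings, and hence cyclic fundamental groups. So $h_1,h_3\le1$, and $h_3=0$ in the lens space case.

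If $h_1=1$, the lower meridian $\alpha$ is $\lambda$. If $h_1=0$, then $|\alpha\cdot\lambda|=1$. In that case add a 1-handle and a first step of weight one from $\lambda$ to $\alpha$. The new 2-handle cancels the 1-handle, so the manifold is unchanged.

Suppose the manifold is closed. If $h_3=1$, then $\lambda_n=\lambda$. If $h_3=0$, then $|\lambda_n\cdot\lambda|=1$, and we add a last step of weight one from $\lambda_n$ to $\lambda$. Its curve is isotopic to the core of a Heegaard solid torus of $S^3$, and the surgery gives $S^1\times S^2$. So it is a 0-framed unknot, which we cancel with a 3-handle. ∎

**Lemma 2.3.** *The following moves $F\to F'$ preserve the final slope of the path and have the stated effect on $Z(F)$. For closed $F$ they have the same effect on $X(F)$.*

- **(H)** *Apply a Hurwitz move. Then $Z(F)\cong Z(F')$.*
- **(S)** *Replace a step of weight one by the other step of weight one between the same slopes. Then $Z(F)\cong Z(F')$.*
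- **(B)** *Delete a step $g_i$ of weight zero. Then $Z(F)\cong Z(F')\#\mathbb{CP}^2$ if $\delta_i=-1$, and $Z(F)\cong Z(F')\#\overline{\mathbb{CP}}{}^2$ if $\delta_i=1$.*
- **(C)** *Delete two adjacent factors that are inverse to each other. Then $Z(F)$ is obtained from $Z(F')$ by surgery on a circle in the interior.*

*Proof.* The claim about the final slope is clear, and (H) was quoted above.

For (S) and (B), attach the first $i-1$ of the 2-handles. In the resulting boundary, let $U$ be the solid torus below a level just above $t_i$. It has meridian $\lambda_{i-1}$, contains $\gamma_i$, and misses all later attaching curves.

If the weight is one, $\gamma_i$ is isotopic in $U$ to the core. A framing of the core is a longitude of $U$, and this longitude is the meridian after surgery. So the framed knot is determined, up to isotopy in $U$, by $\lambda_i$. This proves (S).

If the weight is zero, $\gamma_i$ bounds a disc in $U$ that induces the surface framing. It is therefore a $(-\delta_i)$-framed unknot, split from the later curves. This proves (B).

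In (C) the two curves cobound an annulus, and their framings relative to it are $+1$ and $-1$. Sliding one over the other gives a knot $K$ with a 0-framed meridian. If we put a dot on this meridian, we get a 1-handle that cancels $K$ and leaves the diagram of $Z(F')$. Replacing the dot by the framing 0 is surgery on a circle [GS, §5.4]. ∎

An *ear* is an index $0<i<n$ such that steps $i$ and $i+1$ have weight one and $|\lambda_{i-1}\cdot\lambda_{i+1}|\le1$.

**Lemma 2.4.** *Let $i$ be an ear.*

1. *If $\lambda_{i-1}=\lambda_{i+1}$, the two steps can be deleted using (S) and (C).*
2. *Otherwise (S), (H) and (B) replace the two steps by one step of weight one from $\lambda_{i-1}$ to $\lambda_{i+1}$. The summand that splits off is $\mathbb{CP}^2$ if $(\lambda_{i-1},\lambda_i,\lambda_{i+1})$ is positive, and $\overline{\mathbb{CP}}{}^2$ if it is not.*

*Proof.* In the first case $g_i^{-1}$ is a step of weight one from $\lambda_i$ to $\lambda_{i+1}$. After applying (S) if necessary, $g_{i+1}=g_i^{-1}$.

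In the second case $\lambda_{i+1}$ is one of the slopes $\lambda_i\pm\lambda_{i-1}$. After applying (S) if necessary, $\gamma_i=\lambda_{i+1}$. Replace $(g_{i+1},g_i)$ by $(g_i,g_i^{-1}g_{i+1}g_i)$. The lower step now has weight one and goes from $\lambda_{i-1}$ to $g_i^{-1}\lambda_{i+1}=\lambda_{i+1}$. The upper step $g_i$ has weight zero, and we delete it by (B). Its sign is given by the last statement of Lemma 2.1. ∎

**Lemma 2.5.** *Let $v_0,\dots,v_r$ be slopes with $|v_{i-1}\cdot v_i|=1$ for $1\le i\le r$ and $|v_{i-1}\cdot v_{i+1}|\ge2$ for $0<i<r$. Then $r\le|v_0\cdot v_r|$, and there are only finitely many such sequences with given endpoints.*

*Proof.* We have $v_{i+1}=a_iv_i\pm v_{i-1}$ with $|a_i|\ge2$. So $x_i=|v_0\cdot v_i|$ satisfies $x_0=0$, $x_1=1$ and $x_{i+1}\ge2x_i-x_{i-1}$. Hence $x_i$ is strictly increasing, which gives the bound on $r$. By symmetry, both $|v_0\cdot v_i|$ and $|v_i\cdot v_r|$ are at most $|v_0\cdot v_r|$. For $r>0$ this leaves finitely many choices for each $v_i$. ∎

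In particular, a nonempty closed factorization with all weights equal to one has an ear.

## 3. Cancellation in the Farey tree

The Farey tessellation of the hyperbolic plane has the slopes as ideal vertices, with $u$ and $v$ joined when $|u\cdot v|=1$. Let $\mathcal T$ be the dual trivalent tree, with path metric $d$ in which edges have length one. The triangles having a slope $v$ as a vertex form a bi-infinite line $\ell(v)\subset\mathcal T$. We use three elementary facts.

- $SL_2(\mathbb Z)$ acts on $\mathcal T$ with $g\ell(v)=\ell(gv)$, and $\tau_v$ translates $\ell(v)$ by one edge.
- Every edge lies on exactly two of these lines.
- The lines $\ell(u)$ and $\ell(v)$ meet in a single edge if $|u\cdot v|=1$, and are disjoint if $|u\cdot v|\ge2$.

Define an $SL_2(\mathbb Z)$-invariant function on pairs of slopes by
$$c(u,u)=0,\qquad c(u,v)=1+d(\ell(u),\ell(v))\quad\text{for }u\ne v.$$
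The *cost* of step $j$ is $c_j=c(\gamma_j,\lambda_{j-1})=c(\gamma_j,\lambda_j)$. Steps of weight 0 and 1 have cost 0 and 1 respectively. All other steps have cost at least 2, and we call them *heavy*. A factorization is *minimal* if it minimizes $\sum_j c_j$ in its Hurwitz class.

**Lemma 3.1.** *If $F$ is minimal, then*
$$c(\gamma_j,\lambda_i)\ge c_j\qquad\text{for all }1\le j\le n,\ 0\le i\le n. \tag{3}$$
*In any factorization, two mutually inverse factors can be made adjacent by Hurwitz moves.*

*Proof.* For $i<j$, Hurwitz moves give
$$(g_j,g_{j-1},\dots,g_{i+1})\longmapsto(g_jg_{j-1}g_j^{-1},\dots,g_jg_{i+1}g_j^{-1},g_j).$$
The affected part of the path becomes $\lambda_i,g_j\lambda_i,\dots,g_j\lambda_{j-1}$. For $i\ge j$, they give
$$(g_i,\dots,g_{j+1},g_j)\longmapsto(g_j,g_j^{-1}g_ig_j,\dots,g_j^{-1}g_{j+1}g_j).$$
The affected part of the path becomes $g_j^{-1}\lambda_j,\dots,g_j^{-1}\lambda_i,\lambda_i$.

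In both cases each conjugated step keeps its cost, because its curve and its endpoints are moved by the same element. The step $g_j$ now has cost $c(\gamma_j,\lambda_i)$. This proves (3). The first sequence of moves places $g_j$ next to $g_i$, which proves the second claim. ∎

Let step $j$ be heavy. Let $b_j$ be the shortest path from $\ell(\lambda_{j-1})$ to $\ell(\gamma_j)$, and let $z_j\in\ell(\gamma_j)$ be its endpoint. It has length $c_j-1\ge1$. Then $g_jb_j$ is the shortest path from $\ell(\lambda_j)$ to $\ell(\gamma_j)$. We call
$$e_j=[z_j,g_jz_j]\subset\ell(\gamma_j)$$
the *middle edge* of the step.

Following $b_j$, then $e_j$, then $g_jb_j$ in reverse gives a path $\Pi_j$ from $\ell(\lambda_{j-1})$ to $\ell(\lambda_j)$. Neither $b_j$ nor $g_jb_j$ has an edge in $\ell(\gamma_j)$. So $\Pi_j$ does not backtrack, and it is a geodesic.

**Proposition 3.2.** *Let $F$ be minimal, with no two factors inverse to each other. If step $j$ is heavy, then $e_j$ separates $\ell(\lambda_0),\dots,\ell(\lambda_{j-1})$ from $\ell(\lambda_j),\dots,\ell(\lambda_n)$.*

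*Proof.* Removing the interior of $e_j$ splits $\mathcal T$ into components $A\ni z_j$ and $B\ni g_jz_j$. By (3), each $\ell(\lambda_i)$ is disjoint from $\ell(\gamma_j)$, so it lies in $A$ or in $B$. We have $\ell(\lambda_{j-1})\subset A$ and $\ell(\lambda_j)\subset B$.

If the conclusion fails, there is an $i$ with $\ell(\lambda_{i-1})\subset B$ and $\ell(\lambda_i)\subset A$. These two lines are disjoint, so step $i$ is heavy by (1). The geodesic $\Pi_i$ crosses $e_j$ from $B$ to $A$. There are three cases.

*Case 1: $e_j\ne e_i$.* Then $e_j$ lies on the shortest path from $\ell(\lambda')$ to $\ell(\gamma_i)$ for some $\lambda'\in\{\lambda_{i-1},\lambda_i\}$. Let $x,y$ be the endpoints of $e_j$, in the order in which that path meets them. Since $x\in\ell(\gamma_j)$, (3) gives $d(\ell(\lambda'),x)\ge c_j-1$. Therefore
$$c_i-1=d(\ell(\lambda'),x)+1+d(y,\ell(\gamma_i))\ \ge\ c_j+d(y,\ell(\gamma_i)).$$
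Since $y\in\{z_j,g_jz_j\}$, there is $\lambda''\in\{\lambda_{j-1},\lambda_j\}$ with $d(\ell(\lambda''),y)=c_j-1$. Hence
$$c(\gamma_i,\lambda'')\le c_j+d(y,\ell(\gamma_i))\le c_i-1 .$$
This contradicts (3) for step $i$.

*Case 2: $e_j=e_i$ and $\gamma_i\ne\gamma_j$.* The lines $\ell(\gamma_i)$ and $\ell(\gamma_j)$ meet only in this edge. Of the two other edges at $z_i$, one lies in $\ell(\gamma_i)$ and the other in $\ell(\gamma_j)$. The last edge of $b_i$ is not in $\ell(\gamma_i)$, so it is in $\ell(\gamma_j)$. With (3) this gives
$$c_j\le c(\gamma_j,\lambda_{i-1})\le c_i-1 .$$
Exchanging $i$ and $j$ gives $c_i\le c_j-1$, a contradiction.

*Case 3: $e_j=e_i$ and $\gamma_i=\gamma_j$.* The paths $\Pi_i$ and $\Pi_j$ cross the edge in opposite directions. So $g_i$ and $g_j$ translate $\ell(\gamma_j)$ in opposite directions, and $g_i=g_j^{-1}$. This was excluded. ∎

When $F$ is closed, no edge separates $\ell(\lambda_0)$ from $\ell(\lambda_n)$. This gives the following.

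**Corollary 3.3.** *A minimal closed factorization either has two mutually inverse factors or has all weights at most one.*

**Theorem 3.4.** *The moves (H), (S), (B), (C) reduce every closed factorization to the empty one.*

*Proof.* It is enough to shorten a nonempty closed $F$, which we may assume minimal. If two factors are mutually inverse, use Lemma 3.1 and (C). Otherwise all weights are at most one. If some weight is zero, use (B). If all weights are one, there is an ear by Lemma 2.5, and Lemma 2.4 applies. ∎

The empty factorization gives $S^1\times S^3$. So every $X(F)$ is obtained from $S^1\times S^3$ by surgeries on circles and connected sums with $\mathbb{CP}^2$ and $\overline{\mathbb{CP}}{}^2$.

## 4. Proofs of Theorems A and B

We use the following standard facts [GS, §5.2].

- Homotopic circles in a 4-manifold are isotopic, and each circle has two framings.
- Surgery on a null-homotopic circle is connected sum with $S^2\times S^2$ or with $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$.
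- These two summands become diffeomorphic after connected sum with $\mathbb{CP}^2$ or $\overline{\mathbb{CP}}{}^2$.

Thus a standard manifold is $r(S^2\times S^2)$ if its intersection form is even, and $a\mathbb{CP}^2\#b\overline{\mathbb{CP}}{}^2$ if it is odd.

**Lemma 4.1.** *Consider the two surgeries on a circle $C\subset S^1\times S^3$ of winding number $p\ge1$. If $p$ is odd, they are diffeomorphic. If $p$ is even, exactly one is spin. In both cases they become diffeomorphic after connected sum with $\mathbb{CP}^2$ or $\overline{\mathbb{CP}}{}^2$.*

*Proof.* The spin structures on the complement of $C$ are the restrictions of the two spin structures on $S^1\times S^3$. Each extends over the surgery for exactly one framing. The two spin structures agree near $C$, and so select the same framing, exactly when $p$ is even. This proves the statement for even $p$.

Let $\rho_\theta$ be a loop generating $\pi_1SO(4)$. The diffeomorphism $(\theta,x)\mapsto(\theta,\rho_\theta x)$ exchanges the two spin structures and preserves $C$ up to isotopy. For odd $p$ it therefore exchanges the two framings.

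After the connected sum, take an isotopy from $C$ to itself that sweeps an arc of $C$ once over $\mathbb{CP}^1$. Its trace is a map of a torus on which $w_2$ is nonzero. A framing preserved by the isotopy would, together with the tangent vector of the circle, trivialize the pullback of the tangent bundle to this torus. So the isotopy exchanges the framings. ∎

**Lemma 4.2.** *Every $X(F)$ is diffeomorphic to $\Sigma\#W$, where $W$ is standard and $\Sigma$ is either $S^1\times S^3$ or a surgery as in Lemma 4.1.*

*Proof.* By Theorem 3.4, it suffices to show that the class of such manifolds is closed under surgery on a circle $C$. Since $W$ is simply connected, we may assume $C\subset\Sigma$. The claim is clear if $C$ is null-homotopic or if $\Sigma=S^1\times S^3$.

Otherwise $\Sigma$ is the surgery on a circle $C_0$ of nonzero winding number. By general position, $C$ lies in the exterior of $C_0$ in $S^1\times S^3$. The result of both surgeries is the boundary of $S^1\times D^4$ with two 5-dimensional 2-handles attached.

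A handle slide adds one winding number to the other, or subtracts it. By the Euclidean algorithm, we can make one winding number zero while the other stays nonzero. The circle of winding number zero is null-homotopic in the complement of the other circle, so it contributes a standard summand. ∎

**Proof of Theorem B.** Write $X=X(F)$.

*The signature.* We check that $3\sigma(X(F))+k+2\sum\delta_i$ is invariant under the four moves.

- Moves (H) and (C) change none of the three terms.
- For (B), put $h=g_{i-1}\cdots g_1$, so that $\tau_{\lambda_{i-1}}h=h\tau_\lambda$. Deleting $g_i=\tau_{\lambda_{i-1}}^{\delta_i}$ lowers both $k$ and the sum of the signs by $\delta_i$, and raises $\sigma$ by $\delta_i$.
- For (S), the same identity and (2) show that replacing $g_+$ by $g_-$ raises $k$ by 4. It lowers the sum of the signs by 2 and does not change $\sigma$.

The quantity vanishes for the empty factorization, so it always vanishes by Theorem 3.4.

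*The case $p=0$.* Every $\gamma_i$ is $\lambda$, and statement 1 follows from (B).

*Parity of the form.* Assume $p\ge1$. The Kirby diagram of $Z=Z(F)$ consists of one dotted circle and $n$ torus knots. The $i$-th knot has linking number $p_i$ with the dotted circle, and its framing is $f_i\equiv p_iq_i+1\pmod 2$. Hence $\pi_1X=\mathbb Z/p$ and $b_2(X)=n-2$. For $R=\mathbb Z$ or $\mathbb Z/2$,
$$H_2(Z;R)=\Big\{x\in R^n:\sum p_ix_i=0\Big\},\qquad x\cdot x\equiv\sum f_ix_i\pmod2 ,$$
and this group maps onto $H_2(X;R)$.

If $p$ is even, then $(1,0,\dots,0)$ is a mod 2 class of odd square. So $X$ is not spin when $p$ is even.

The vector $(p_i/p)_i$ is primitive. So the mod 2 reduction of $H_2(Z;\mathbb Z)$ is the hyperplane $\sum(p_i/p)x_i=0$ in $(\mathbb Z/2)^n$. The integral intersection form is therefore even exactly when
$$(f_i)_i\equiv0\quad\text{or}\quad(f_i)_i\equiv(p_i/p)_i\pmod2 .$$
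If some $p_i/p$ is even, then that $f_i$ is odd and both alternatives fail. If all $p_i/p$ are odd, the condition says that all $f_i$ have the same parity. For odd $p$ this means that all $q_i$ have the same parity. For even $p$, all $f_i$ and all $q_i$ are odd. So the form is even exactly under the hypothesis of statement 2.

*The diffeomorphism type.* By Lemma 4.2, $X\cong\Sigma\#W$, where $\Sigma$ is a surgery of winding number $p$. Since $b_2(\Sigma)=0$, the manifolds $X$ and $W$ have the same intersection form.

If the form is odd, then $W\cong a\mathbb{CP}^2\#b\overline{\mathbb{CP}}{}^2$ with $a+b>0$. By Lemma 4.1 we may replace $\Sigma$ by $D_p$.

If the form is even, then $W\cong\frac{n-2}2(S^2\times S^2)$. For odd $p$ we have $\Sigma\cong D_p$ by Lemma 4.1. For even $p$, $X$ is not spin and $W$ is spin, so $\Sigma$ is not spin, and again $\Sigma\cong D_p$. ∎

For $\gamma=p\mu+q\lambda$ with $p\geq 1$, the manifold $X(\tau_\gamma^{-1},\tau_\gamma)$ is the double of $B_{p,q}$ [LP2, §2]. By Theorem B this double is $D_p$.

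**Proof of Theorem A.** Necessity follows from Lemma 2.2 and Theorem B.

Conversely, let $\gamma=p\mu+\lambda$. By Theorem B, the factorization consisting of $r+1$ copies of $(\tau_\gamma,\tau_\gamma^{-1})$ gives $D_p\#r(S^2\times S^2)$. The empty factorization gives $S^1\times S^3$. By (B), appending a factor $\tau_\lambda^{-1}$ or $\tau_\lambda$ adds a summand $\mathbb{CP}^2$ or $\overline{\mathbb{CP}}{}^2$. This realizes the whole list. ∎

## 5. Proof of Theorem C

**Lemma 5.1.** *Let $F$ be closed, of length $s\ge2$, with all weights equal to one. Then $X(F)\cong(s-2)\mathbb{CP}^2$ if and only if $\lambda_0,\dots,\lambda_{s-1}$ is a positive Farey polygon.*

*Proof.* Since $|\gamma_1\cdot\lambda|=1$, we have $p=1$ and $b_2=s-2$. By Theorem B, the first condition is equivalent to $\sigma=s-2$. We use induction on $s$. For $s=2$ both conditions hold. Let $s\ge3$, and choose an ear $i$.

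Suppose $\lambda_{i-1}=\lambda_{i+1}$. Then the slopes do not form a polygon. Deleting the two steps gives a nonempty closed factorization with all weights one and the same signature. Hence $\sigma\le s-4$, and both conditions fail.

Suppose $\lambda_{i-1}\ne\lambda_{i+1}$. By Lemma 2.4 and induction, $\sigma=s-2$ if and only if the triple $(\lambda_{i-1},\lambda_i,\lambda_{i+1})$ is positive and the sequence with $\lambda_i$ omitted is a positive Farey polygon. These two conditions together say that the whole sequence is a positive Farey polygon. ∎

Each $F_0$ in Theorem C is closed and has all weights one, and its path is a positive Farey polygon. By Lemma 5.1 and (B), all the listed factorizations give $m\mathbb{CP}^2$.

Conversely, suppose $X(F)\cong m\mathbb{CP}^2$, and take $F$ minimal.

*Case 1: two factors are mutually inverse.* Make them adjacent, say with curve $\gamma$, and delete them. The resulting $F'$ has length $m$, and $X(F')$ has signature $m$. If its fundamental group were finite, we would have $b_2=m-2<m$, which is impossible. So all curves of $F'$ equal $\lambda$, and the signature forces all its factors to be $\tau_\lambda^{-1}$.

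Since $X(F)$ is simply connected, $|\gamma\cdot\lambda|=1$. Move the factors $\tau_\lambda^{-1}$ to the left, conjugate by a power of $\tau_\lambda$, and swap the inverse pair if necessary. We obtain the listed form with $F_0=(\tau_\mu,\tau_\mu^{-1})$.

*Case 2: no two factors are mutually inverse.* By Corollary 3.3, all weights are at most one. If $g_i$ has weight zero, the move
$$(g_{i+1},g_i)\mapsto(g_{i+1}g_ig_{i+1}^{-1},g_{i+1})$$
exchanges the two weights and preserves minimality. So we may assume
$$F=(\tau_\lambda^{\pm1},\dots,\tau_\lambda^{\pm1},F_0),$$
where $F_0$ is closed and has $s$ steps, all of weight one.

Simple connectivity excludes $s=0$, and (1) excludes $s=1$. By (B) and definiteness, all the displayed exponents are $-1$ and $X(F_0)$ is positive definite. By Theorem B and Lemma 5.1, the path of $F_0$ is a positive Farey polygon $P$.

If $s=2$, conjugate so that $\lambda_1=\mu$. By Lemma 2.1, $F_0$ is then $F_P$, or $(\tau_{\mu-\lambda}^{-1},\tau_{\mu+\lambda}^{-1})$, or an inverse pair as in Case 1.

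Let $s\ge3$, and suppose some step $j$ of $F_0$ has $\delta_j=-1$. By Lemma 2.1, the Farey triangle $(\lambda_{j-1},\lambda_j,\gamma_j)$ is positive. So it lies on the same side of the edge $\lambda_{j-1}\lambda_j$ as $P$. The ideal polygon $P$ is a union of Farey triangles, so $\gamma_j$ is one of its vertices $\lambda_i$. Then $c(\gamma_j,\lambda_i)=0<c_j$, contradicting (3). Hence all signs in $F_0$ are positive, and $F_0=F_P$.

*Counting the classes.* The group $PSL_2(\mathbb Z)$ acts simply transitively on oriented Farey edges. So for $s\geq 3$, the triangulation of $P$ and its marked vertex $v_0$ determine $P$ up to a power of $\tau_\lambda$. For $s=2$ there is only one $P$ up to such a power. This proves finiteness.

Moving the lowest factor $g_1$ of $F_P$ to the top, as in Lemma 3.1, gives $F_{P'}$, where $P'=g_1^{-1}P$ is marked at $g_1^{-1}v_1=\lambda$. So the class of $F_P$ depends only on the triangulation up to rotation. For $3\le s\le5$ there is only one such triangulation.

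Finally, the number of positive twists is invariant under equivalence. On the three kinds of listed factorization it equals $0$, $1$ and $s$ respectively. So there are exactly $m+3$ classes for $m\le3$. ∎

**Example.** The quadrilateral $P=(\lambda,\ \mu,\ 2\mu+\lambda,\ \mu+\lambda)$ gives
$$F_P=(\tau_{\mu+2\lambda},\ \tau_{3\mu+2\lambda},\ \tau_{3\mu+\lambda},\ \tau_{\mu-\lambda}),$$
with product $-\tau_\lambda^{-14}$. Theorem B gives $p=1$ and $\sigma=(14-8)/3=2$. So $X(F_P)\cong2\mathbb{CP}^2$, in agreement with Theorem C.

## 6. Proof of Theorem D

By Lemma 2.2, $Z=Z(F)$ with final slope $\beta=N\mu+q\lambda$. Conjugating by a power of $\tau_\lambda$, we may assume $0\le q<N$. It therefore suffices to treat one fixed $\beta$.

Call $F$ *reduced* if it is minimal and no sequence of the four moves shortens it. Every factorization can be moved to a reduced one with the same final slope. By Lemmas 2.3, 2.4 and 3.1, a reduced factorization has no mutually inverse factors, no steps of weight zero, and no ears.

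We claim that only finitely many reduced factorizations end at $\beta$.

- By Proposition 3.2, the middle edges of the heavy steps are pairwise distinct, and each separates $\ell(\lambda)$ from $\ell(\beta)$. Only finitely many edges separate these two lines.
- Given $e_j$, there are two choices for $\gamma_j$ and two for $\delta_j$.
- By (3), $c_j\le c(\gamma_j,\lambda)$. The lines $\ell(\lambda_{j-1})$ and $\ell(\lambda_j)$ pass within distance $c_j-1$ of $e_j$. Only finitely many lines meet a bounded part of $\mathcal T$.

So there are finitely many possibilities for the ordered list of heavy steps together with their endpoints. The remaining steps form runs of weight one, without ears, whose endpoints are now fixed. By Lemmas 2.5 and 2.1, there are finitely many possibilities for each run. This proves the claim.

Let $\mathcal M$ be the finite set of manifolds $Z(F)$ with $F$ reduced and ending at $\beta$. Since $\beta\ne\lambda$, some curve of $F$ differs from $\lambda$. So each of these manifolds has finite cyclic fundamental group.

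Enlarge $\mathcal M$ by closing it under surgery on circles that are not null-homotopic. Each manifold has finitely many such framed circles up to isotopy, and each such surgery strictly lowers the order of $\pi_1$. The enlarged set is therefore still finite.

Consider the manifolds $M\#W$ with $M\in\mathcal M$ and $W$ standard. This class is closed under connected sum with $\mathbb{CP}^2$ and $\overline{\mathbb{CP}}{}^2$. It is also closed under surgery on circles. Indeed, any circle can be moved into $M$, and the surgery then either adds a standard summand or replaces $M$ by another member of $\mathcal M$. By Lemma 2.3, the class contains $Z$. We take $\mathcal M_N$ to be the union of the sets $\mathcal M$ over the finitely many $\beta$.

The last assertion of the theorem follows because there are finitely many standard manifolds with given $b_2$. ∎
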